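\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\dx}{\,dx}
\newcommand{\hu}{{\mathcal H}^1}
\newcommand{\K}{{\mathcal K}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dive}{div}

\title[A short proof of the stability of unilateral minima]
{A short proof of the stability of unilateral minima\\ in two-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ebobisse and Ponsiglione: unilateral minima of planar free-discontinuity energies with $p$-growth, $1<p<\infty$, are stable under Hausdorff convergence of cracks with bounded length and a bounded number of components. The proof rests on one linear estimate, obtained by cutting off the stream function of a smooth divergence-free field. It uses neither capacity nor the Euler--Lagrange equation.
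\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded Lipschitz domain, let $\partial_D\Om$ be the part of its boundary where a datum $g\in W^{1,p}(\Om)$ is prescribed, and let $f(x,\xi)$ be strictly convex with $p$-growth in $\xi$. Call a crack any compact subset of $\Omb$ with at most $m$ components. A pair $(u,K)$, where $K$ is a crack and $u=g$ on $\partial_D\Om\setminus K$, is a unilateral minimum if
\begin{equation}\label{intro}
\int_{\Om\setminus K}f(x,\nabla u)\dx+\hu(K)\le\int_{\Om\setminus H}f(x,\nabla w)\dx+\hu(H)
\end{equation}
for every other such pair $(w,H)$ with $H\supset K$.

Our aim is a short proof of the main result of Ebobisse and Ponsiglione \cite[Theorem 4.3]{EP}. It says that if $(u_h,K_h)$ are unilateral minima, the cracks have bounded length and converge in the Hausdorff metric, and the data converge strongly, then the gradients converge strongly and the limit pair is a unilateral minimum. This is Theorem \ref{main} below. The differentiability of $f$, assumed in \cite{EP}, will not be needed.

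Condition \eqref{intro} comes from the model of brittle fracture of Francfort and Marigo \cite{FM}, and its stability is what allows one to pass from discrete to continuous time. Dal Maso and Toader \cite{DT} proved stability for $f=|\xi|^2$ by means of harmonic conjugates, following Bucur and Varchon \cite{BV}. For $SBV$ cracks, with no constraint on the number of components, it follows from the jump transfer theorem of Francfort and Larsen \cite{FL}; see also \cite{GP}, and \cite{AP} for plates.

When $p>2$, a narrow gap in $K_h$ can transmit a force which survives in the limit \cite{DEP,EP2}. The idea of \cite{EP} is to close such gaps by short curves, which \eqref{intro} permits at small cost. The proof there then constructs nonlinear conjugates and shows that they are constant quasi everywhere on the components of the cracks. It passes to the limit by a monotonicity argument and by the theorem of Bucur and Trebeschi \cite{BT} on varying Dirichlet problems, which extends that of \v Sver\'ak \cite{Sv}. It returns to the original equation through an approximation theorem of potential theory \cite[Theorem 4.5]{HKM}. The cracks are handled by the approximation lemmas of \cite[Section 3]{DT}, and multiply connected domains by a further localization.

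We keep the idea of closing gaps, and replace the analysis by a single inequality. Let $X(C)$ be the space of gradients of functions which may jump on $C$ and vanish on $\partial_D\Om\setminus C$. Suppose that $C$ is $\delta$-close to $H$ and that its gaps of size $\delta$ have been closed. Proposition \ref{estimate} then gives
$$
\dist_{L^p}(F,X(C))\le c\,\|F\|_{L^p(\text{a neighborhood of }H\cup\partial_N\Om\text{ of width }O(\delta))}
\qquad\text{for }F\in X(H),
$$
where $\partial_N\Om:=\partial\Om\setminus\partial_D\Om$. By the Hahn--Banach theorem it suffices to test $F$ against \emph{smooth} divergence-free fields vanishing near $C$. Their stream functions are constant along $C$ in the classical sense, and one cut-off makes them vanish near $H$. Since the estimate holds at a fixed scale, no stream function is ever passed to the limit. One construction of cracks (Proposition \ref{transfer}) then yields both conclusions of the theorem, for every $\Om$.

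Besides the ideas already mentioned, we borrow the use of annihilators to approximate gradients from the density theorems of Chambolle \cite{Ch} and of Giacomini and Trebeschi \cite{GT}; convex duality is applied to cracks in \cite{EP2}. Cutting off with the help of a Hardy--Poincar\'e inequality is a classical device. The first step of Proposition \ref{transfer} adapts an argument from \cite[Section 3]{DT}. We use no result of these papers. Apart from basic Sobolev space theory, we quote only the parametrization of continua of finite length and de Rham's lemma, both stated below.

\section{Notation and preliminaries}

Throughout, $1<p<\infty$, $q:=p/(p-1)$, and $\Om\subset\R^2$ is bounded, open and connected, with Lipschitz boundary. The set $\partial_D\Om$ is relatively open in $\partial\Om$ and has finitely many components. A \emph{continuum} is a nonempty compact connected set. We write $I_t(A):=\{x\in\R^2:\dist(x,A)<t\}$ and $R(y_1,y_2):=(-y_2,y_1)$. The letter $c$ denotes constants depending only on $\Om$ and $p$.

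As in \cite{EP}, $\K(\Omb)$ is the family of compact subsets of $\Omb$, and $\K_m(\Omb)$ consists of those with at most $m$ components. The subfamilies $\K_m^f(\Omb)$ and $\K_m^\lambda(\Omb)$ are defined by $\hu(K)<\infty$ and by $\hu(K)\le\lambda$. For $C\in\K(\Omb)$ we put
$$\wh C:=C\cup\partial_N\Om .$$

\subsection{Deny--Lions spaces}
For an open set $O\subset\R^2$, let $L^{1,p}(O)$ be the space of all $z\in L^p_{\rm loc}(O)$ with $\nabla z\in L^p(O,\R^2)$. Near a Lipschitz point of $\partial O$ such a function is of class $W^{1,p}$ up to the boundary. Boundary conditions are understood as equalities of traces $\hu$-a.e.; on relatively open parts of a Lipschitz boundary this is equivalent to the quasi everywhere equality used in \cite{EP}. In particular, moving the isolated points of $\partial_N\Om$ to $\partial_D\Om$ changes nothing. We may therefore assume that $\partial_N\Om$ is a finite, possibly empty, union of nondegenerate closed arcs.

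We shall use de Rham's lemma in the following form \cite[Lemma III.1.1]{Ga}: \emph{if $F\in L^p(O,\R^2)$ is orthogonal to all divergence-free fields in $C_c^\infty(O,\R^2)$, then $F=\nabla z$ for some $z\in L^{1,p}(O)$.}

\subsection{The minimization problem}
Let $f:\Om\times\R^2\to\R$ be a Borel function and $\alpha,\beta,\gamma>0$. We assume that, for a.e.\ $x$,
\begin{equation}\label{f}
f(x,\cdot)\text{ is strictly convex},\qquad \alpha|\xi|^p\le f(x,\xi)\le\beta|\xi|^p+\gamma\quad\text{for all }\xi .
\end{equation}
Then $\Phi(\xi):=\int_\Om f(x,\xi(x))\dx$ is coercive, strictly convex and continuous on $L^p(\Om,\R^2)$, hence weakly lower semicontinuous.

Given $K\in\K(\Omb)$ and $g\in W^{1,p}(\Om)$, we call $w$ \emph{admissible for $(K,g)$} if $w\in L^{1,p}(\Om\setminus K)$ and $w=g$ on $\partial_D\Om\setminus K$. We extend $\nabla w$ by $0$ on $K$, and consider the problem
\begin{equation}\label{min}
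\min\Big\{\int_{\Om\setminus K}f(x,\nabla w)\dx:\ w\text{ admissible for }(K,g)\Big\}.
\end{equation}
The total energy is $E(w,K):=\int_{\Om\setminus K}f(x,\nabla w)\dx+\hu(K)$. Sets of finite length have zero area, so for them $E(w,K)=\Phi(\nabla w)+\hu(K)$.

\begin{definition}
Let $K\in\K_m(\Omb)$ and let $u$ be admissible for $(K,g)$. The pair $(u,K)$ is a unilateral minimum relative to $g$ if
\begin{equation}\label{uni}
E(u,K)\le E(w,H)
\end{equation}
whenever $K\subset H\in\K_m(\Omb)$ and $w$ is admissible for $(H,g)$.
\end{definition}

The next lemma is well known; the proof is that of \cite[Section 2]{EP2}.

\begin{lemma}\label{strong}
If $\xi_h\rightharpoonup\xi$ weakly in $L^p(\Om,\R^2)$ and $\Phi(\xi_h)\to\Phi(\xi)$, then $\xi_h\to\xi$ strongly.
\end{lemma}

\begin{proof}
Put $D(x,\eta):=f(x,\xi(x)+\eta)+f(x,\xi(x))-2f(x,\xi(x)+\eta/2)$. For a.e.\ $x$, this is a continuous function of $\eta$, positive for $\eta\ne0$ and nondecreasing along rays from the origin. Lower semicontinuity gives $\int_\Om D(x,\xi_h-\xi)\dx\to0$. So every subsequence has a further one along which $D(x,\xi_h-\xi)\to0$ a.e., and hence $\xi_h\to\xi$ a.e. Now apply Fatou's lemma to the nonnegative functions $2^p\alpha^{-1}\big(f(x,\xi_h)+f(x,\xi)\big)-|\xi_h-\xi|^p$.
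\end{proof}

\subsection{Hausdorff convergence}
The Hausdorff distance is denoted by $d_H$, with the convention that the empty set is at distance $\diam\Om$ from every other set. We need the following classical fact; see \cite[Theorem 4.4]{AO}.

\begin{theorem}\label{param}
A continuum with $\hu$-measure at most $\ell<\infty$ is the image of a $1$-Lipschitz map defined on $[0,2\ell]$.
\end{theorem}

Thus every set in $\K_m^\lambda(\Omb)$ is the union of at most $m(1+2\lambda/t)$ continua of diameter at most $t$. Moreover, by Ascoli's theorem, a Hausdorff limit of sets in $\K_m^\lambda(\Omb)$ is the union of at most $m$ Lipschitz curves, and so belongs to $\K_m^f(\Omb)$.

\subsection{Lipschitz boundaries}
We record three standard properties of $\Om$.
\begin{itemize}
\item[(L1)] There is $L\ge1$ such that any $x,y\in\Omb$ are joined in $\Omb$ by a curve of length at most $L|x-y|$. We call such a curve a \emph{link}.
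\item[(L2)] There are $r>0$ and finitely many open rectangles $U$, called \emph{charts}, such that each $U\cap\Om$ is a simply connected Lipschitz domain and each ball $B(x,5r)$, $x\in\Omb$, lies in a chart. A smooth function $v$ on $U\cap\Om$ with bounded gradient has a Lipschitz extension to $\R^2$ with $\|\nabla v\|_{L^q(\R^2)}\le c\|\nabla v\|_{L^q(U\cap\Om)}$. (Apply the extension operator of \cite[Chapter VI, Theorem 5]{St} to $v$ minus its mean.)
\item[(L3)] If $W$ is open, a continuous function on $W\cap\Omb$ with zero gradient in $W\cap\Om$ is locally constant, hence constant on every continuum in $W\cap\Omb$. Indeed, each point of $\Omb$ has arbitrarily small neighborhoods which meet $\Om$ in a connected set.
\end{itemize}

\section{Divergence-free fields and their properties}

For $C\in\K(\Omb)$ we define
\begin{align*}
X(C)&:=\{F\in L^p(\Om,\R^2):\ F=\nabla z\text{ a.e.\ in }\Om\setminus C\text{ for some }z\text{ admissible for }(C,0)\},\\
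Y(C)&:=\{\sigma\in C_c^\infty(\R^2\setminus\wh C,\R^2):\ \dive\sigma=0\text{ in }\Om\}.
\end{align*}
The following lemma shows in particular that $X(C)$ is the annihilator of $Y(C)$.

\begin{lemma}\label{dual}
Let $C\in\K(\Omb)$ and $F\in L^p(\Om,\R^2)$.
\begin{itemize}
\item[(a)] If $F\in X(C)$, then $\int_\Om F\cdot\sigma\dx=0$ for every divergence-free $\sigma\in L^q(\Om,\R^2)$ which vanishes in a neighborhood of $\wh C$.
\item[(b)] If $\int_\Om F\cdot\sigma\dx=0$ for all $\sigma\in Y(C)$, then $F\in X(C)$.
\item[(c)] If $|\int_\Om F\cdot\sigma\dx|\le M\|\sigma\|_{L^q(\Om)}$ for all $\sigma\in Y(C)$, then $\dist_{L^p}(F,X(C))\le M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $z$ be as in the definition of $X(C)$. Take a smooth $\chi$ which is $0$ near $\wh C$ and $1$ near the support of $\sigma$. Then $\chi z\in W^{1,p}_0(\Om)$, and $\int_\Om F\cdot\sigma\dx=\int_\Om\nabla(\chi z)\cdot\sigma\dx=0$.

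(b) Extend $F$ by $0$ and put $O:=\R^2\setminus\wh C$. By de Rham's lemma, $F=\nabla z$ in $O$ with $z\in L^{1,p}(O)$, and $z$ is locally constant outside $\Omb$. Suppose that $a,b\notin\Omb$ are joined by a smooth path $\omega:[0,1]\to O$. For a mollifier $\rho$ with small support, the field
$$\sigma(x):=\int_0^1\rho(x-\omega(t))\,\omega'(t)\,dt$$
has divergence $\rho(x-a)-\rho(x-b)$ and belongs to $Y(C)$. Hence $0=\int_O\nabla z\cdot\sigma\dx=z(b)-z(a)$. After subtracting a constant in each component of $O$, we thus have $z=0$ outside $\Omb$. So the trace of $z$ vanishes on $\partial\Om\cap O=\partial_D\Om\setminus C$.

(c) By the Hahn--Banach theorem there is $G\in L^p(\Om,\R^2)$ with $\|G\|_{L^p}\le M$ and $\int_\Om(F-G)\cdot\sigma\dx=0$ for all $\sigma\in Y(C)$. By (b), $F-G\in X(C)$.
\end{proof}

We also need a Poincar\'e inequality near a continuum.

\begin{lemma}\label{poinc}
Let $P$ be a continuum with $\diam P\ge8\delta>0$, and let $v:\R^2\to\R$ be a Lipschitz function which vanishes on $P$. Then $\|v\|_{L^q(I_{2\delta}(P))}\le c\,\delta\,\|\nabla v\|_{L^q(\R^2)}$.
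\end{lemma}

\begin{proof}
Let $a\in P$. Every circle $S=\partial B(a,t)$ with $t<4\delta$ meets $P$. So, for a.e.\ such $t$, we have $|v|\le\int_S|\nabla v|\,d\hu$ on $S$. H\"older's inequality and integration in $t$ give
$$\int_{B(a,4\delta)}|v|^q\dx\le(8\pi\delta)^q\int_{B(a,4\delta)}|\nabla v|^q\dx .$$
Sum over the points $a$ of a maximal $2\delta$-separated subset of $P$. The balls $B(a,4\delta)$ cover $I_{2\delta}(P)$, and no point lies in more than $25$ of them.
\end{proof}

We can now prove the estimate announced in the introduction.

\begin{proposition}\label{estimate}
Let $0<2L\delta\le r$ and $C\in\K(\Omb)$. Let $P_1,\dots,P_N\subset\wh C$ be continua, with union $P$, such that
\begin{itemize}
\item[(i)] $8\delta\le\diam P_i\le r$ for every $i$;
\item[(ii)] if $\dist(P_i,P_j)<4\delta$, some continuum $S\subset\wh C$ with $\diam S\le r$ meets both $P_i$ and $P_j$.
\end{itemize}
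If $H\in\K(\Omb)$ and $\wh H\subset I_\delta(P)$, then
$$\dist_{L^p}(F,X(C))\le cN\|F\|_{L^p(\Om\cap I_{2\delta}(P))}\qquad\text{for every }F\in X(H).$$
\end{proposition}

\begin{proof}
Fix $\sigma\in Y(C)$. For each $i$ choose $a_i\in P_i$ and a chart $U_i\supset B(a_i,5r)$. Since $U_i\cap\Om$ is simply connected, $\sigma=R\nabla v_i$ there for some smooth stream function $v_i$, which we extend as in (L2). As $\sigma$ vanishes near $\wh C$, property (L3) shows that $v_i$ is constant on every continuum in $U_i\cap\wh C$. We normalize it by $v_i=0$ on $P_i$. Lemma \ref{poinc} gives
\begin{equation}\label{vi}
\|v_i\|_{L^q(I_{2\delta}(P_i))}\le c\,\delta\,\|\sigma\|_{L^q(\Om)} .
\end{equation}

We claim that $v_i(x)=v_j(x)$ for $x\in\Om\cap I_{2\delta}(P_i)\cap I_{2\delta}(P_j)$. Let $S$ be as in (ii), and let $T$ be a link from $x$ to $P_j$ of length at most $2L\delta\le r$. The continuum $P_i\cup S\cup P_j$ lies in $U_i\cap\wh C$, so $v_i=0=v_j$ on $P_j$. Moreover $T\subset U_i\cap U_j$, so $v_i-v_j$ is constant on $T$ by (L3). This proves the claim.

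The functions $v_i$ therefore define one bounded smooth function $v$ on $\Om\cap I_{2\delta}(P)$, with $R\nabla v=\sigma$. Take $\varphi\in C_c^\infty(I_{2\delta}(P))$ with $0\le\varphi\le1$, $\varphi=1$ on $I_\delta(P)$, and $|\nabla\varphi|\le2/\delta$. The field $\sigma-R\nabla(\varphi v)$ is bounded and divergence-free in $\Om$. It vanishes in $I_\delta(P)$, which is a neighborhood of $\wh H$. By Lemma \ref{dual}(a) it is orthogonal to $F$. Hence, using \eqref{vi},
\begin{align*}
\Big|\int_\Om F\cdot\sigma\dx\Big|=\Big|\int_\Om F\cdot R\nabla(\varphi v)\dx\Big|
&\le\|F\|_{L^p(\Om\cap I_{2\delta}(P))}\Big(\|\sigma\|_{L^q(\Om)}+\frac2\delta\sum_{i=1}^N\|v_i\|_{L^q(I_{2\delta}(P_i))}\Big)\\
&\le cN\|F\|_{L^p(\Om\cap I_{2\delta}(P))}\|\sigma\|_{L^q(\Om)} .
\end{align*}
Lemma \ref{dual}(c) concludes the proof.
\end{proof}

\section{The stability result relative to problem (\ref{uni})}

We first show that every competitor for the limit crack gives rise to competitors for the approximating cracks.

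\begin{proposition}\label{transfer}
Let $(K_h)\subset\K_m^\lambda(\Omb)$ converge to $K$ in the Hausdorff metric, and let $K\subset H\in\K_m^f(\Omb)$. Then there are sets $H_h\in\K_m^f(\Omb)$, with $H_h\supset K_h$, such that
\begin{gather}
\limsup_{h\to\infty}\hu(H_h\setminus K_h)\le\hu(H\setminus K),\label{length}\\
\dist_{L^p}(F,X(H_h))\to0\qquad\text{for every }F\in X(H).\label{approx}
\end{gather}
\end{proposition}

\begin{proof}
It suffices to define $H_h$ for large $h$. If $K=\emptyset$, then eventually $K_h=\emptyset$, and we take $H_h:=H$. Otherwise choose $\delta=\delta_h\to0$ with $d_H(K_h,K)<\delta/2$.

\smallskip
\emph{Step 1: adding the long branches of $H\setminus K$.} Parametrize, by Theorem \ref{param}, each component of $H$ which meets $K$. Let $(J_k)$ be the family of all maximal parameter intervals on which these paths avoid $K$, and let $\Gamma_k$ be the image of $\overline{J_k}$. Then $\sum_k|J_k|<\infty$, and $\Gamma_k$ is a continuum of diameter at most $|J_k|$ which meets $K$ in one or two points.

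Let $A_h$ be the union of the components of $H$ disjoint from $K$ and of the finitely many $\Gamma_k$ with $|J_k|>\delta/2$. The set $A_h\cap K$ is finite, and every point of $H\setminus A_h$ is within $\delta/2$ of $K$. Hence
\begin{equation}\label{close}
\hu(A_h)\le\hu(H\setminus K),\qquad H\subset I_\delta(K_h\cup A_h),\qquad K_h\cup A_h\subset I_\delta(H).
\end{equation}
Join each selected $\Gamma_k$ to $K_h$ by a link of length at most $L\delta$. The total length of these links is at most $2L\sum_k\min\{\delta/2,|J_k|\}$, which tends to $0$ by dominated convergence. Let $B_h$ be the union of $K_h$, $A_h$ and these links. It has at most $2m$ components and bounded length, and
\begin{equation}\label{B}
\hu(B_h\setminus K_h)\le\hu(H\setminus K)+o(1).
\end{equation}

\smallskip
\emph{Step 2: cutting into pieces and closing the gaps.} By Theorem \ref{param}, $B_h$ is the union of $n$ continua of diameter at most $r/2$, with $n$ bounded independently of $h$. To each of them attach a link whose endpoints are at distance $8\delta$, and call the resulting continua $P_1,\dots,P_n$. Write $\partial_N\Om$ as the union of nondegenerate arcs $P_{n+1},\dots,P_N$ of diameter at most $r$, these arcs being the same for all $h$. For large $h$, condition (i) of Proposition \ref{estimate} holds, and any two of the boundary arcs either meet or are at distance at least $4\delta$.

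For all $i\le n$ and $j\le N$ with $\dist(P_i,P_j)<4\delta$, join $P_i$ to $P_j$ by a link of length at most $4L\delta$. Let $H_h$ be the union of $P_1,\dots,P_n$ and these links. For large $h$, condition (ii) holds with $C=H_h$. Since $N$ is bounded,
$$\hu(H_h\setminus B_h)\le8LN\delta+4LN^2\delta\to0,$$
and \eqref{length} follows from \eqref{B}.

\smallskip
\emph{Step 3: counting components.} Let $H'$ be a component of $H$, and consider the pieces $P_i$, $i\le n$, with $\dist(P_i,H')<\delta$. By \eqref{close}, their neighborhoods $I_\delta(P_i)$ cover $H'$, and two pieces whose neighborhoods overlap have been joined. As $H'$ is connected, all these pieces lie in a single component of $H_h$. Every component of $H_h$ arises in this way, because it contains a point of $K_h\cup A_h\subset I_\delta(H)$, and hence a piece through that point. So $H_h$ has at most $m$ components.

\smallskip
\emph{Step 4: proof of \eqref{approx}.} The union $P$ of $P_1,\dots,P_N$ satisfies
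$$\wh H\subset I_\delta(P),\qquad I_{2\delta}(P)\subset I_{(9L+3)\delta}(\wh H).$$
The compact set $\wh H$ has zero area, so the area of $I_{2\delta}(P)$ tends to $0$. Since $N$ is bounded, Proposition \ref{estimate} gives \eqref{approx}.
\end{proof}

The main theorem now follows by comparing energies.

\begin{theorem}\label{main}
Let $\Om\subset\R^2$ be a bounded connected open set with Lipschitz boundary, let $\partial_D\Om$ be relatively open in $\partial\Om$ with finitely many components, and let $f$ satisfy \eqref{f} with $1<p<\infty$. Suppose that $(K_h)\subset\K_m^\lambda(\Omb)$ converges to $K$ in the Hausdorff metric, that $g_h\to g$ strongly in $W^{1,p}(\Om)$, and that $(u_h,K_h)$ is a unilateral minimum relative to $g_h$. Let $u$ solve \eqref{min}. Then $\nabla u_h\to\nabla u$ strongly in $L^p(\Om,\R^2)$, and $(u,K)$ is a unilateral minimum relative to $g$.
\end{theorem}

\begin{proof}
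We know that $K\in\K_m^f(\Omb)$. So \eqref{min} amounts to minimizing $\Phi$ on $\nabla g+X(K)$. This affine space is closed by Lemma \ref{dual}, and $\nabla u$ is the unique minimizer.

\smallskip
\emph{Step 1.} Let $K\subset H\in\K_m^f(\Omb)$, and let $w$ be admissible for $(H,g)$. Apply Proposition \ref{transfer} with $F=\nabla w-\nabla g$. We obtain functions $z_h$, admissible for $(H_h,0)$, such that $\nabla(g_h+z_h)\to\nabla w$ in $L^p(\Om,\R^2)$. Comparison of $(u_h,K_h)$ with $(g_h+z_h,H_h)$ gives
$$\Phi(\nabla u_h)\le\Phi(\nabla g_h+\nabla z_h)+\hu(H_h\setminus K_h).$$
By \eqref{length} and the continuity of $\Phi$,
\begin{equation}\label{limsup}
\limsup_{h\to\infty}\Phi(\nabla u_h)\le\Phi(\nabla w)+\hu(H\setminus K).
\end{equation}

\smallskip
\emph{Step 2.} Taking $(w,H)=(u,K)$ in \eqref{limsup}, we get $\limsup_h\Phi(\nabla u_h)\le\Phi(\nabla u)$. Thus $(\nabla u_h)$ is bounded in $L^p(\Om,\R^2)$. Let $\xi$ be the weak limit of a subsequence. Each $\sigma\in Y(K)$ belongs to $Y(K_h)$ for large $h$, and is then orthogonal to $\nabla u_h-\nabla g_h$. Hence it is orthogonal to $\xi-\nabla g$, and $\xi\in\nabla g+X(K)$ by Lemma \ref{dual}(b). Lower semicontinuity gives $\Phi(\xi)\le\Phi(\nabla u)$, so $\xi=\nabla u$.

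Therefore the whole sequence $(\nabla u_h)$ converges weakly to $\nabla u$, and $\Phi(\nabla u_h)\to\Phi(\nabla u)$. By Lemma \ref{strong} the convergence is strong. Finally, \eqref{limsup} now reads
$$\Phi(\nabla u)\le\Phi(\nabla w)+\hu(H\setminus K).$$
Adding $\hu(K)$ to both sides we obtain \eqref{uni} when $\hu(H)<\infty$. When $\hu(H)=\infty$ there is nothing to prove.
\end{proof}

\end{document}
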